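\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\Ql}{\bar{\mathbb{Q}}_{\ell}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
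\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}

\title{Character Varieties Twisted by Frobenius and Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study character varieties of $\GL_n$ twisted by a Frobenius endomorphism $F$, split or unitary. The genus and the conjugacy classes are arbitrary, and one handle may be further twisted by an involution $\sigma$. These varieties are Lang coverings and carry two commuting actions of the finite group $\GL_n^F$. We determine their whole intersection cohomology, with degrees, weights and group actions. The multiplicity of each irreducible character is a product of Macdonald polynomials and deformed self-pairings. It is the product that occurs in the corresponding term of the generating series of Hausel--Letellier--Rodriguez-Villegas and of Shu. In particular, the $q,t$-Kostka polynomials are the multiplicities of unipotent characters in the cohomology of the Lang preimages of unipotent class closures.
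\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All Macdonald polynomials below are the modified ones.

\subsection{Background}
The cohomology of character varieties is usually approached through a formula of Frobenius. For a finite group $\Gamma$, it counts the solutions of $\prod_i[A_i,B_i]\prod_jX_j=1$ with $X_j\in C_j$ as a sum over $\rho\in\Irr(\Gamma)$. The genus and the punctures enter the term of $\rho$ only through the product
\begin{equation}\label{eq-term}
\Big(\frac{|\Gamma|}{\rho(1)}\Big)^{2g}\prod_{j=1}^k\frac{|C_j|\,\rho(C_j)}{\rho(1)}.
\end{equation}
With $\Gamma=\GL_n(q)$, this gave the E-polynomials of generic $\GL_n$-character varieties \cite{HRV,HLR}. Shu \cite{Shu1,Shu2} treated $\GL_n\rtimes\langle\sigma\rangle$ in the same way. In each case, a conjecture for the mixed Hodge polynomial was obtained by replacing (\ref{eq-term}) with an expression in two variables made of Macdonald polynomials. For $\GL_n$, the resulting Poincar\'e polynomials were confirmed in \cite{Sch,Me}. See \cite{SV} for the pure part.

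The number (\ref{eq-term}) is the eigenvalue on $\rho$ of a central element of the group algebra. Its two-variable replacement was found by experiment. In \cite{Me}, Macdonald polynomials arise from counting bundles on a curve, where the second variable records the degree of a bundle and the characters $\rho$ play no part. One would like to know whether the replacement is itself the mixed Poincar\'e polynomial of a cohomology group attached to $\rho$. We show that it is, for every irreducible character of $\GL_n(q)$ and of $\mathrm{U}_n(q)$.

\subsection{Character Varieties Twisted by Frobenius}
Let $G=\GL_n$ over $\bar{\mathbb F}_q$, let $F$ be a split or unitary Frobenius endomorphism, and put $\Gamma=G^F$. Let $\sigma$ be an automorphism of $G$ with $\sigma^2=1$ and $\sigma F=F\sigma$. The cases of interest are the identity and the exterior automorphism. Fix $g,k\ge0$ and conjugacy classes $C_1,\dots,C_k$ of $G$. If $g=0$, we take $\sigma=1$. Define
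$$
Y:=\Big\{(A_i,B_i)_i\,(X_j)_j\,h\in G^{2g}\times\prod_{j=1}^k\bar C_j\times G\ \Big|\ A_1\sigma(B_1)A_1^{-1}B_1^{-1}\prod_{i=2}^g[A_i,B_i]\prod_{j=1}^kX_j\cdot hF(h)^{-1}=1\Big\}.
$$
By Lang's theorem, $Y$ is a finite \'etale covering of $G^{2g}\times\prod_j\bar C_j$. Its dimension is
$$d=2gn^2+\sum_j\dim C_j.$$
An element $(\gamma_1,\gamma_2)\in\Gamma\times\Gamma$ sends $h$ to $\gamma_1h\gamma_2^{-1}$, sends $A_1$ to $\gamma_1A_1\sigma(\gamma_1)^{-1}$, and conjugates the other coordinates by $\gamma_1$.

The quotient $[Y/\Gamma\times\Gamma]$ is the character stack of \cite{Shu2} with two more punctures, whose monodromies range over the cosets $GF$ and $GF^{-1}$. Each of these cosets is a single conjugacy class with centraliser $\Gamma$. We make no genericity assumption.

\subsection{Macdonald Polynomials and the Generating Series}
For a partition $\lambda$, let $H_\lambda(\mathbf z;q_1,q_2)$ be the Macdonald polynomial, so that $H_{(2)}=s_{(2)}+q_1s_{(1,1)}$. Write $a(x)$ and $l(x)$ for the arm and the leg of a box, and put
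$$
\mathcal N_\lambda(z,w):=\prod_{x\in\lambda}\big(z^{2a(x)+1}-w^{2l(x)+1}\big)^2.
$$
This is the deformed self-pairing $N_\lambda(zw,z^2,w^2)$ of \cite{Shu2}. For a tuple $\bl=(\lambda^1,\dots,\lambda^r)$, put $H_{\bl}=\prod_iH_{\lambda^i}$ and $\mathcal N_{\bl}=\prod_i\mathcal N_{\lambda^i}$.

Every term of the series of \cite{HLR}, and of the series $\Omega_\bullet$ and $\Omega_*$ of \cite{Shu2}, is equal to
\begin{equation}\label{eq-summand}
\mathcal N_{\bl}(z,w)^g\prod_{j=1}^kH_{\bl}(\mathbf z_j;z^2,w^2)
\end{equation}
times a factor that depends neither on $g$ nor on the punctures. Here $\bl=(\lambda)$ for the first two series, and $\bl=(\lambda,\lambda)$ for $\Omega_*$.

If a conjugacy class $C$ has Jordan type $\nu_\alpha$ at the eigenvalue $\alpha$, put $s_C:=\prod_\alpha s_{\nu_\alpha'}$, where the prime denotes the dual partition (compare \cite{Let}). If $C$ is semi-simple with eigenvalue multiplicities $\mu$, then $s_C=h_\mu$.

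\subsection{Main Theorem and Consequences}\label{ss-main}
By \cite{LS}, every $\rho\in\Irr(\Gamma)$ has the form $\pm R_L^G(\theta\cdot\rho_{\bl})$. Here $L$ is an $F$-stable Levi subgroup, $\theta$ is a regular linear character of $L^F$, and $\rho_{\bl}$ is a unipotent character of $L^F$. The label $\bl=\bl(\rho)$ consists of one partition of $n_i$ for each factor of $L\cong\prod_i\GL_{n_i}$ over $\bar{\mathbb F}_q$, and it is constant on the $F$-orbits of factors.

Fix a prime $\ell$ not dividing $|\Gamma|$. For a $\Ql$-vector space $V$ graded by degree $i$ and Frobenius weight $m$, put
$$P(V):=\sum_{i,m}\dim V^{i,m}\,t^iu^{m/2}.$$
As in \cite{Shu2}, we set
$$z=-t\sqrt u,\qquad w=1/\sqrt u.$$

\begin{Thm}\label{Main}
There is an isomorphism of bigraded $\Gamma\times\Gamma$-modules
$$
IH^*_c(Y,\Ql)\cong\bigoplus_{\rho\in\Irr(\Gamma)^\sigma}V_\rho\otimes(\rho\boxtimes\rho^\vee),
$$
where the sum is over the $\sigma$-stable irreducible characters and, with $\bl=\bl(\rho)$,
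$$
P(V_\rho)=(t\sqrt u)^d\,\mathcal N_{\bl}(z,w)^g\prod_{j=1}^k\big\langle H_{\bl}(\mathbf z;z^2,w^2),\,s_{C_j}(\mathbf z)\big\rangle.
$$
\end{Thm}

Thus (\ref{eq-summand}) is a mixed Poincar\'e polynomial, under exactly the substitution used in the conjectures. For the exterior automorphism $\sigma$, the unipotent characters give the terms of $\Omega_\bullet$. The characters induced from $\GL_m\times\GL_m$ with $\theta=(\theta_1,\theta_1^{-1})$ give the terms of $\Omega_*$.

The case $g=0$, $k=1$ is a description of the Macdonald polynomials themselves. Write $H_\lambda=\sum_\mu\tilde K_{\mu\lambda}(q_1,q_2)s_\mu$.

\begin{Cor}\label{Cor-Kostka}
Let $C$ be the unipotent class of Jordan type $\nu$. The bigraded multiplicity of $\rho_\lambda\boxtimes\rho_\lambda^\vee$ in $IH_c^*\big(\{h\in G\mid hF(h)^{-1}\in\bar C\}\big)$ is
$$(ut^2)^{\frac12\dim C}\,\tilde K_{\nu'\lambda}(ut^2,u^{-1}).$$
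\end{Cor}

\begin{Cor}\label{Cor-sym}
Let $\rho\in\Irr(\Gamma)^\sigma$.
\begin{itemize}
\item[(i)] If $g=0$, then $IH_c^*(Y)$ vanishes in odd degrees.
\item[(ii)] \textup{(Ennola duality)} The polynomial $P(V_\rho)$ depends on $(q,F,\rho)$ only through $\bl(\rho)$.
\item[(iii)] \textup{(Curious Poincar\'e duality)} If $\rho^*$ is the Alvis--Curtis dual of $\rho$, then
$$P(V_\rho)\big(\tfrac1{ut^2},t\big)=(ut)^{-d}P(V_{\rho^*})(u,t).$$
\item[(iv)] The dimension of $V_\rho$ is that of $IH_c^*(G^{2g}\times\prod_j\bar C_j)$, whatever $\rho$ is.
\end{itemize}
\end{Cor}

For example, take $n=2$, $g=0$ and one regular semi-simple class, so that $Y$ is a surface. Then $P(V_\rho)$ is $ut^2+u^2t^4$ for the linear characters of the form $\theta\circ\det$. It is $(1+u)t^2$ for the twists of the Steinberg character, and $2ut^2$ for all other characters. For $n=2$, $g=1$ and $k=0$, the Steinberg character has $P(V_\rho)=t^8(1+ut)^2(1+u^2t)^2$. Putting $t=-1$ and $u=q$ here gives (\ref{eq-term}) for $\GL_2(q)$.

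The theorem concerns the individual terms of the generating series. It does not prove the conjectures on complex character varieties, which combine these terms with denominators. Nor does it account for the wreath factors of \cite{Shu2}, which are independent of $g$ and of the punctures.

The proof has three steps.
\begin{itemize}
\item[(1)] Sheaves on $[G/G]$ act by convolution on the representations of $\Gamma$. These form a semi-simple category, so convolution multiplies Poincar\'e polynomials, and not only Euler characteristics.
\item[(2)] The action on a unipotent character $\rho_\lambda$ is represented by a complex of character sheaves. Results of Lusztig show that this complex satisfies the two triangularity conditions defining $H_\lambda$.
\item[(3)] These conditions force the corresponding complex on the Hilbert scheme of points of the plane to be supported at one torus fixed point. A puncture then gives the fibre of the Procesi bundle, and a handle gives the exterior algebra of the tangent space.
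\end{itemize}

We use Haiman's theorems \cite{Hai01,Hai02}, so we obtain no new proof of Macdonald positivity. We also use the description of character sheaves due to Li \cite{Li} and Ho--Li \cite{HL2}, who relate them to the Hilbert scheme following a conjecture of Gorsky--Negu\c t--Rasmussen \cite{GNR}. The field theory viewpoint on character varieties is that of Ben-Zvi--Gunningham--Nadler \cite{BGN}. Representations of $\Gamma$ are treated as sheaves on $G$ in \cite{Lu15,GRV}, and the action of the full twist on them is computed in \cite{BDR}. A link between unipotent representations, Hilbert schemes and Macdonald polynomials has been put forward in lectures by Dudas and Rouquier, in connection with decomposition numbers. The use of two opposite triangularities to single out a fixed point goes back to \cite{Hai03} and \cite{BF}.

\subsection*{Organisation of the Article}
Section \ref{S-pre} states the results that we quote. Section \ref{S-Frob} proves a cohomological form of the Frobenius formula. Section \ref{S-lem} contains two lemmas, which take us from sheaves to modules and from modules to the Hilbert scheme. Unipotent characters are treated in Section \ref{S-unip}, and the general case in Section \ref{S-gen}.

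\section{Preliminaries}\label{S-pre}

\subsection{General Notations}
\subsubsection{}
We use the constructible graded sheaves of \cite{HL1}. Every mixed complex defined over a finite field gives a graded sheaf, in which the Frobenius action is replaced by its weights. This is compatible with the six operations and the perverse $t$-structure. A simple perverse graded sheaf is determined by its underlying perverse sheaf up to a change of weight. The \emph{constituents} of a complex are the simple subquotients of its perverse cohomology.

We write $\Hom(K,K')$ for the sum of all geometric $\Ext$ groups, graded by degree and weight, and $\RHom$ for the complex computing it. A \emph{shift} means a shift of degree and weight. We denote a shift by the monomial by which it multiplies $P$. For instance, $z^2K=K[-2](-1)$. Note that $t=-zw$. The graded dual of $V$ is $V^\vee$. The constant sheaf on a closed subvariety $Z$ is $\mathbf 1_Z$, and $\IC_C$ is normalised to restrict to the constant sheaf on $C$.

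\subsubsection{}
In Sections \ref{S-pre}--\ref{S-unip}, $G$ is a product of general linear groups, of total rank $n$, and $F$ is any Frobenius endomorphism of $G$. Let $T\subset B$ be an $F$-stable maximal torus and Borel subgroup, with Weyl group $W$. We identify $\Irr(W)$ with tuples of partitions, ordered by dominance in each factor. The trivial character is the largest, and $\chi\mapsto\chi'=\chi\otimes\sgn$ reverses the order. For $\mu\in\Irr(W)$, let $W_\mu$ be the Young subgroup and $P_\mu\supset B$ the parabolic subgroup of type $\mu$. Then $\chi^{W_\mu}\ne0$ if and only if $\chi\ge\mu$.

\subsection{Unipotent Characters and Character Sheaves}
\subsubsection{}\label{sss-Spr}
Let $\cS$ be the direct image of the constant sheaf under the Grothendieck--Springer map $[B/B]\to[G/G]$. We have $\cS=\bigoplus_\chi\chi\otimes\cS_\chi$, where the trivial character corresponds to $\mathbf 1_G$.

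Let $\mathcal X\subset G$ be the set of elements with a given characteristic polynomial. Springer theory \cite{BM} gives
\begin{equation}\label{eq-Spr}
\cS|_{\mathcal X}=\bigoplus_{C\subset\mathcal X}z^{\dim G-n-\dim C}\,U_C\otimes\IC_C,
\end{equation}
where $U_C$ is a representation of $W$. For $G=\GL_n$, the Frobenius characteristic of $U_C\otimes\sgn$ is $s_C$. In particular, $U_{\{1\}}=\sgn$.

The unipotent characters $\rho_\chi$ of $\Gamma=G^F$ are indexed by the $F$-stable $\chi\in\Irr(W)$. Up to sign they are the almost characters \cite{LS}, and hence they are self-dual.

\subsubsection{}
Suppose that a complex $X$ on $G$ is $B$-equivariant for conjugation, or for the $F$-conjugation $b\cdot y=byF(b)^{-1}$. Direct image along $G\times^BG\to G$ makes it $G$-equivariant for the same action. We denote the result by $\Av(X)$ or $\Av_F(X)$ respectively. For $v\in W$, let $\IC_v$ be the intersection complex of $\overline{BvB}$.

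\begin{Prop}[Lusztig]\label{Prop-Lus}
Let $\mu\in\Irr(W)$.
\begin{itemize}
\item[(i)] Suppose that $X$ is also equivariant for left translation by $P_\mu$. Then the constituents of $\Av(X)$ are among the $\cS_\chi$ with $\chi\ge\mu$. The stalk of $\Av_F(X)$ at $1$ contains only characters $\rho_\chi$ with $\chi\ge\mu$.
\item[(ii)] The sheaf $\cS_\mu$ is a direct summand of $\Av(\mathbf 1_{P_\mu})$. If $\mu$ is $F$-stable, then $\rho_\mu$ occurs in the stalk at $1$ of $\Av_F(\IC_v)$ for some $v$ that is longest in $W_\mu v$.
\end{itemize}
\end{Prop}
\begin{proof}
Let $C'_v$ be the Kazhdan--Lusztig basis of the Hecke algebra. The complex $\Av(\IC_v)$ is a sum of shifts of the $\cS_\chi$. Up to sign and normalisation, their graded multiplicities are the traces of $C'_v$ on the simple modules $\chi$ of the Hecke algebra \cite[\S14]{Lu85}. The stalk of $\Av_F(\IC_v)$ at $1$ is the intersection cohomology of a compactified Deligne--Lusztig variety. It contains only unipotent characters, and the graded multiplicity of $\rho_\chi$ is given in the same way by the trace of $C'_vF$ on an extension of $\chi$ \cite[Theorem 3.8]{Lu84}.

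The $C'_v$ with $v$ longest in $W_\mu v$ span the right ideal generated by the trivial idempotent of the Hecke algebra of $W_\mu$. They therefore act by zero on $\chi$ unless $\chi\ge\mu$. The constituents of $X$ are equivariant for $P_\mu$ on the left and $B$ on the right, so they are such $\IC_v$. This proves (i).

The idempotent is nonzero on $\mu$, so the twisted trace on $\mu$ does not vanish on this right ideal. Finally, $\Av(\mathbf 1_{P_\mu})$ has $\cS^{W_\mu}$ as a direct summand. This proves (ii).
\end{proof}

\subsubsection{}\label{sss-M}
Let $\cU$ be the category of complexes on $[G/G]$ whose constituents are among the $\cS_\chi$. It is generated by the shifts of $\cS$ under cones and direct summands. Consider the algebras with zero differential
$$
\sE=\Ql[x_1,\dots,x_n,\eta_1,\dots,\eta_n]\rtimes W,\qquad\sA=\Ql[x_1,\dots,x_n,y_1,\dots,y_n]\rtimes W.
$$
The $\eta_i$ are exterior variables. The degree and weight are $(2,2)$ for $x_i$, $(1,2)$ for $\eta_i$, and $(0,-2)$ for $y_i$. Thus $x_i$ and $y_i$ contribute $z^2$ and $w^2$ to $P$. We identify left and right modules by inverting the elements of $W$.

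\begin{Thm}[\cite{HL2}, building on \cite{Li}]
The graded dg algebra $\RHom(\cS,\cS)$ is formal, with cohomology $\sE$.
\end{Thm}

Hence $N(E):=\RHom(\cS,E)$ identifies $\cU$ with the perfect dg $\sE$-modules. By Koszul duality, $\sE$ is also the derived endomorphism algebra of the $\sA$-module $\sA/(y)$. We obtain a fully faithful functor $M$ from $\cU$ to the derived category of graded dg $\sA$-modules, with
$$
M(\cS_\chi)=\chi\otimes\Ql[x],\qquad M(E)=N(E)\otimes^L_{\sE}\sE/(\eta).
$$
The $y_i$ act by zero in the first formula. The second formula holds over $\Ql[x]\rtimes W$. We write $HM$ for the cohomology of a dg module $M$, and
$$K_xM:=M\otimes^L_{\Ql[x]}\Ql,\qquad K_yM:=M\otimes^L_{\Ql[y]}\Ql.$$

\subsection{The Hilbert Scheme}\label{ss-Hilb}
Let $\Hilb$ be the product, over the factors $\GL_{n_i}$ of $G$, of the Hilbert schemes of $n_i$ points of the plane over $\Ql$. It is smooth of dimension $2n$, and projective over $\operatorname{Spec}\Ql[x,y]^W$. The two-dimensional torus scaling $x$ and $y$ has one fixed point $I_\nu$ for each $\nu\in\Irr(W)$. There is a covering by stable affine open sets $\Omega_\nu$ such that $I_\nu$ is the only fixed point in $\Omega_\nu$.

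Let $\cP$ be the Procesi bundle, on which $\sA$ acts, and let $R_\nu$ be its fibre at $I_\nu$. We use the following results of Haiman. See \cite{Hai01,Hai02}, \cite[\S5.4]{Hai03} and \cite{BKR}.
\begin{itemize}
\item[(H1)] The functor $R\Gamma(\cP\otimes-)$ is an equivalence from $D^b\mathrm{Coh}(\Hilb)$ to the bounded derived category of finitely generated $\sA$-modules. In particular, $R\Gamma(\cP\otimes\cP^\vee)=\sA$.
\item[(H2)] As a $W$-module, $R_\nu$ is the regular representation. Its bigraded Frobenius characteristic is $H_\nu(\mathbf z;z^2,w^2)$, with one alphabet for each factor of $W$. Moreover $R_\nu^\vee\otimes\sgn\cong m_\nu^{-1}R_\nu$, where $m_\nu=\prod_{x\in\nu}z^{2a(x)}w^{2l(x)}$.
\item[(H3)] The cohomology of $K_xR_\nu$ contains only $\chi\ge\nu$, and that of $K_yR_\nu$ contains only $\chi\ge\nu'$.
\end{itemize}
By (H1), $\Ext^*_{\sA}(R_\nu,R_\nu)$ is the exterior algebra of the tangent space $T_\nu$ at $I_\nu$. The character of $T_\nu$ is $\sum_{x\in\nu}(z^{-2a-2}w^{2l}+z^{2a}w^{-2l-2})$. We count the homological degree by $t=-zw$ and obtain
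\begin{equation}\label{eq-Ext}
P\big(\Ext^*_{\sA}(R_\nu,R_\nu)\big)=\prod_{x\in\nu}\Big(1-\frac{w^{2l+1}}{z^{2a+1}}\Big)\Big(1-\frac{z^{2a+1}}{w^{2l+1}}\Big)=\frac{\mathcal N_\nu(z,w)}{t^nm_\nu}.
\end{equation}
This space has dimension $4^n$, and its dual has the same polynomial.

\section{A Cohomological Frobenius Formula}\label{S-Frob}

\subsection{Convolution}
\subsubsection{}
Let $\cD$ and $\cD_F$ be the categories of complexes on $G$ that are equivariant for conjugation and for $F$-conjugation. Convolution $K*K'$ is the direct image with compact support of $K\boxtimes K'$ under multiplication. It is commutative on $\cD$, with unit $\mathbf 1_{\{1\}}$, and it makes $\cD$ act on $\cD_F$. By the projection formula, convolution with a $G$-equivariant complex commutes with averaging. For example, $\Av(X)*K$ is $\Av(X*K)$ if $K\in\cD$, and is $\Av_F(X*K)$ if $K\in\cD_F$.

Let $\iota$ be the inversion of $G$, and let $\mathbb D$ be Verdier duality on $[G/G]$. For $K\in\cD$, put
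$$K^\dagger:=\mathbb D\iota^*K,\qquad\Tr(K):=H_c^*\big([\{1\}/G],K\big).$$
Then $\cS_\chi^\dagger=\cS_\chi$, and Verdier duality gives
\begin{equation}\label{eq-dual}
\Tr(K*K')^\vee=\Hom(K,K'^\dagger).
\end{equation}

\subsubsection{}
By Lang's theorem, taking the stalk at $1$ identifies $\cD_F$ with the semi-simple category of bigraded $\Gamma$-modules. Let $\cL_\rho$ be the local system corresponding to $\rho$. For $K\in\cD$, define bigraded vector spaces $Z_{\rho'\rho}(K)$ by
$$K*\cL_\rho=\bigoplus_{\rho'\in\Irr(\Gamma)}Z_{\rho'\rho}(K)\otimes\cL_{\rho'}.$$
Associativity of convolution gives
\begin{equation}\label{eq-mult}
Z_{\rho''\rho}(K*K')=\bigoplus_{\rho'}Z_{\rho''\rho'}(K)\otimes Z_{\rho'\rho}(K').
\end{equation}

Let $\cH_\sigma\in\cD$ be the direct image with compact support of the constant sheaf under $(A,B)\mapsto A\sigma(B)A^{-1}B^{-1}$. The direct image of the constant sheaf under $h\mapsto hF(h)^{-1}$ is $\bigoplus_\rho\cL_\rho\otimes\rho^\vee$. By base change,
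\begin{equation}\label{eq-Y}
IH_c^*(Y)=\bigoplus_{\rho',\rho}Z_{\rho'\rho}\big(\cH_\sigma*\cH_1^{*(g-1)}*\IC_{C_1}*\cdots*\IC_{C_k}\big)\otimes(\rho'\boxtimes\rho^\vee).
\end{equation}
The factors $\cH$ are absent if $g=0$.

\subsubsection{}
The map $(y,c)\mapsto yc^{-1}$ takes simultaneous $F$-conjugation to conjugation. We may therefore define objects of $\cD$ by
$$\eps_{\rho\rho'}:=\cL_\rho*\iota^*\cL_{\rho'}^\vee,\qquad\delta_{\rho\rho'}:=\eps_{\rho\rho'}^\dagger.$$
The space $\Tr(K*\eps_{\rho\rho'})$ is the cohomology of $(K*\cL_\rho)\otimes\cL_{\rho'}^\vee$ on the quotient of $G$ by $F$-conjugation. That quotient is the classifying stack of $\Gamma$. Hence, naturally in $K$,
\begin{equation}\label{eq-rep}
Z_{\rho'\rho}(K)=\Tr(K*\eps_{\rho\rho'})=\Hom(K,\delta_{\rho\rho'})^\vee.
\end{equation}
When $\rho=\rho'$, we write $Z_\rho$, $\eps_\rho$ and $\delta_\rho$.

\subsection{The Contribution of a Handle}
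\begin{Prop}\label{Prop-handle}
Suppose that $\eps_{\rho\rho'}=0$ for all $\rho\ne\rho'$. Then $\cH_\sigma*\cL_\rho$ is isomorphic to $\eps_\rho*\cL_\rho$ if $\rho$ is $\sigma$-stable, and is zero otherwise.
\end{Prop}
\begin{proof}
For $(A,B,y)\in G^3$, put
$$c=B^{-1}y,\qquad y_1=A\sigma(y)F(A)^{-1},\qquad c_1=A\sigma(c)F(A)^{-1}.$$
Then $(y_1,A,c)$ are coordinates on $G^3$, and
$$A\sigma(B)A^{-1}B^{-1}\,y=y_1c_1^{-1}c.$$
The group $G$ acts on each of $y_1$, $c_1$ and $c$ by $F$-conjugation. By equivariance, the pull-back of $\cL_\rho$ along $y$ is the pull-back of $\cL_{\rho^\sigma}$ along $y_1$.

By Lang's theorem, the map $(A,c)\mapsto(c_1,c)$ is finite \'etale. The direct image of the constant sheaf under it is $\bigoplus_{\rho'}\cL^\vee_{\rho'^\sigma}\boxtimes\cL_{\rho'}$. We deduce that
$$\cH_\sigma*\cL_\rho=\bigoplus_{\rho'}\eps_{\rho^\sigma\rho'^\sigma}*\cL_{\rho'}=\eps_{\rho^\sigma}*\cL_\rho.$$

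The last complex is $\cL_{\rho^\sigma}*E$, where $E=\iota^*\cL^\vee_{\rho^\sigma}*\cL_\rho$. Consider the direct images with compact support of $\cL_\rho\boxtimes\cL^\vee_{\rho^\sigma}\boxtimes\mathbf 1_G$ under
$$(y,c,a)\mapsto ayc^{-1}a^{-1}\qquad\text{and}\qquad(y,c,a)\mapsto ac^{-1}ya^{-1}.$$
By equivariance, they are $\eps_{\rho\rho^\sigma}\otimes R\Gamma_c(G)$ and $E\otimes R\Gamma_c(G)$. (For the second, first pull back along $a=F(a')$, which is a universal homeomorphism.) The substitution $a\mapsto ac$ turns the second map into the first. So $E=0$ if $\rho\ne\rho^\sigma$.
\end{proof}

\section{Two Lemmas}\label{S-lem}

\subsection{From Sheaves to Modules}
We say that $E\in\cD$ is \emph{torsion} if $\Hom(E,E)$ is finite dimensional. Since $\Hom(E,E)$ is finite over the equivariant cohomology ring $H_G^*$ of a point, it is equivalent to ask that $H_G^{>0}$ acts nilpotently on $E$. Torsion objects are therefore stable under $\dagger$ and under convolution with $\cD$. Each $\eps_{\rho\rho'}$ is torsion, because $H_G^{>0}$ acts by zero on $\cL_\rho$.

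\begin{Lem}\label{Lem-dict}
Let $E\in\cU$ be torsion, and put $M=M(E)$. Then $HM$ is finite dimensional, and the following hold.
\begin{itemize}
\item[(i)] If $\chi$ occurs in the cohomology of $K_xM$, then $\cS_\chi$ is a constituent of $E$.
\item[(ii)] Each of $\Hom(E,\cS_\chi)$ and $\Hom(\cS_\chi,E)$ is nonzero if and only if $\chi'$ occurs in the cohomology of $K_yM$.
\item[(iii)] $\Hom(\IC_C,E)=z^{2\dim B-\dim C}\,(HM\otimes U_C)^W$ for every conjugacy class $C$.
\item[(iv)] $\Tr(E)=t^{-n}z^{2n-2\dim B}\,(HM)^W$.
\end{itemize}
\end{Lem}
\begin{proof}
The module $HM$ is finite over $\Ql[x]^W$. This central subalgebra of $\sA$ acts through $\Hom(M,M)=\Hom(E,E)$, so $HM$ is finite dimensional.

(i) This follows from $K_xM(\cS_\chi)=\chi$.

(ii) The top exterior powers of the spans of the $x_i$ and of the $y_i$ are both $\sgn$. The Koszul resolution shows that $\RHom_{\sA}(\chi\otimes\Ql[x],M)$ is a shift of $\Hom_W(\chi',K_yM)$. In the other direction,
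$$\RHom_{\sA}(M,\chi\otimes\Ql[x])=\RHom_{\Ql[x]\rtimes W}(K_yM,\chi\otimes\Ql[x]).$$
Since $K_yM$ has finite dimensional cohomology, local duality identifies this with a shift of $\Hom_W(K_yM,\chi')$.

(iii) Let $i:\mathcal X\to G$ be as in \S\ref{sss-Spr}, with $C\subset\mathcal X$. The reduced preimage of $\mathcal X$ in the Grothendieck--Springer space is smooth of codimension $n$, so $i^!\cS=z^{2n}i^*\cS$. Each component of this preimage is induced from the Springer resolution for the centraliser of a semi-simple element $s$. The equivariant $\Ext$ algebra of the Springer sheaf of that centraliser is $\Ql[x]\rtimes W_s$, where $W_s$ is its Weyl group \cite{Lu95}. Together with (\ref{eq-Spr}), this gives
\begin{equation}\label{eq-HomIC}
\Hom(\IC_C,\cS)=z^{2\dim B-\dim C}\,U_C\otimes\Ql[x].
\end{equation}

Let $U$ be a $W$-module placed in a single even degree. Any dg $\sE$-module with cohomology $U\otimes\Ql[x]$ is quasi-isomorphic to $U\otimes\Ql[x]$ with $\eta$ acting by zero. Indeed, the Koszul resolution of the latter has all its generators in the degree of $U$. The obstructions to mapping it to the given module therefore lie in odd cohomology, which is zero.

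Now (iii) follows from $\RHom(\IC_C,E)=N(E)\otimes^L_{\sE}\RHom(\IC_C,\cS)$.

(iv) The space $\Tr(\cS)$ is the compactly supported cohomology of the classifying stack of $B$. Its dual is $z^{2\dim B}\sgn\otimes\Ql[x]$. The argument for (iii) shows that $\Tr(E)$ is the cohomology of
$$z^{-2\dim B}\big(\sgn\otimes M\otimes^L_{\Ql[x]}\Ql[x]^\vee\big)^W.$$
Up to a twist, $\Ql[x]^\vee$ is the top local cohomology of $\Ql[x]$ at the origin. As $HM$ is finite dimensional, we get $M\otimes^L_{\Ql[x]}\Ql[x]^\vee=t^{-n}z^{2n}\sgn\otimes M$.
\end{proof}

\subsection{From Modules to the Hilbert Scheme}
The algebra $\sA$ has finite global dimension. So for dg modules $M$ and $M'$ with finite dimensional cohomology, there is a convergent spectral sequence
\begin{equation}\label{eq-ss}
\Ext^*_{\sA}(HM,HM')\Longrightarrow\Hom(M,M'),
\end{equation}
compatible with composition.

\begin{Lem}\label{Lem-supp}
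Let $\lambda,\kappa\in\Irr(W)$, and let $M$ be a graded dg $\sA$-module with finite dimensional cohomology. Suppose that the cohomology of $K_xM$ contains $\chi$ only if $\chi\ge\lambda$, and that the cohomology of $K_yM$ contains $\chi'$ only if $\chi\le\kappa$.
\begin{itemize}
\item[(i)] If $HM\ne0$, then $\lambda\le\kappa$.
\item[(ii)] If $\lambda=\kappa$, then $HM$ is an iterated extension of shifts of $R_\lambda$.
\item[(iii)] If moreover $HM$ is a single shift of $R_\lambda$, then \textup{(\ref{eq-ss})} degenerates for $M'=M$.
\end{itemize}
\end{Lem}
\begin{proof}
\emph{Localisation.} Let $\Omega\subset\Hilb$ be a torus-stable affine open set. The torus action places $\cO(\Omega)$ and $\cP(\Omega)$ in even degrees. We regard them as dg objects with zero differential, and put
$$M_\Omega:=\cP^\vee(\Omega)\otimes^L_{\sA}M.$$
Restriction to a smaller affine open set is flat, so the modules $HM_\Omega$ glue to a sheaf $\cM$ with torus-stable support. The spectral sequence $\Tor^{\sA}(\cP^\vee(\Omega),HM)\Rightarrow HM_\Omega$ shows that $\cM$ is coherent and supported on the fibre over the origin, which is projective. By (H1), the \v Cech complex of $\cP\otimes\cP^\vee$ for the covering $(\Omega_\nu)$ is a resolution of $\sA$. Hence $M$ is quasi-isomorphic to the \v Cech complex of the dg modules $\cP(\Omega)\otimes_{\cO(\Omega)}M_\Omega$.

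\emph{The support.} Suppose that $I_\nu$ lies in the support of $\cM$. Choose bihomogeneous local coordinates $f_1,\dots,f_{2n}$ at $I_\nu$. After inverting an invariant function on $\Omega_\nu$, we may assume that $I_\nu$ is their only common zero. By Nakayama's lemma, taking the cone of $f_i$ preserves the property that the cohomology has a nonzero stalk at $I_\nu$. Taking all $2n$ cones gives
$$R_\nu^\vee\otimes^L_{\sA}M\ne0.$$

Filter $R_\nu$ by the degree in $y$, and take the minimal free resolution of each graded piece over $\Ql[x]$. By (H2) and (H3), this builds $R_\nu^\vee$ by finitely many cones from shifts of the modules $\chi'\otimes\Ql[x]$ with $\chi\ge\nu$. We have
$$(\chi'\otimes\Ql[x])\otimes^L_{\sA}M=(\chi'\otimes K_yM)^W.$$
So some $\chi\ge\nu$ satisfies $\chi\le\kappa$, and $\nu\le\kappa$. Exchanging $x$ and $y$ builds $R_\nu^\vee$ from the modules $\psi\otimes\Ql[y]$ with $\psi\le\nu$, and gives $\lambda\le\nu$.

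A nonempty closed stable subset of a projective variety contains a fixed point, and it contains at least two if its dimension is positive. This proves (i), and shows that $\cM$ is supported at $I_\lambda$ if $\lambda=\kappa$. In that case only one term of the \v Cech complex survives:
\begin{equation}\label{eq-local}
M\cong\cP(\Omega)\otimes_{\cO(\Omega)}M_\Omega,\qquad\Omega=\Omega_\lambda.
\end{equation}
Since $HM_\Omega$ has finite length, (ii) follows.

\emph{Degeneration.} The algebra $\Ext^*_{\sA}(R_\lambda,R_\lambda)$ is generated by $\Ext^1=T_\lambda$. It suffices to show that each bihomogeneous $\xi\in T_\lambda$ is a permanent cycle. Extend $\xi$ to a bihomogeneous vector field on $\Omega$. Let $f\in\cO(\Omega)$ act on the sum of $M_\Omega$ and a suitable shift of $M_\Omega$ by
$$f\cdot(m,m')=(fm,\ fm'+\xi(f)m).$$
The result is an extension of dg modules. Its cohomology is the self-extension of the residue field with class $\xi$. Tensoring with $\cP(\Omega)$ and using (\ref{eq-local}), we obtain an extension of $M$ by a shift of $M$. Its class in $\Hom(M,M)$ is detected by $\xi$ in (\ref{eq-ss}). This proves (iii).
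\end{proof}

\section{Unipotent Characters}\label{S-unip}

\subsection{The Representing Objects}
\subsubsection{}\label{sss-T}
For $\lambda\in\Irr(W)$, let $\cT_\lambda$ be the category of torsion objects $E\in\cU$ such that
\begin{itemize}
\item every constituent $\cS_\chi$ of $E$ has $\chi\ge\lambda$;
\item $\Hom(E,\cS_\chi)=0$ unless $\chi\le\lambda$.
\end{itemize}
It is stable under $\dagger$ by Lemma \ref{Lem-dict} (ii).

It is also stable under convolution with any $K\in\cD$. Indeed, $\cS_\chi*K$ is a direct summand of $\Av(\mathbf 1_{P_\chi}*K)$. By Proposition \ref{Prop-Lus}, its constituents $\cS_\psi$ have $\psi\ge\chi$. This gives the first condition for $E*K$. It also gives the second, because $\Hom(E*K,\cS_\chi)$ is dual to $\Tr(E*(\cS_\chi*K))$, and $\chi\not\le\lambda$ implies $\psi\not\le\lambda$.

By Lemmas \ref{Lem-dict} and \ref{Lem-supp}, if $E\in\cT_\lambda$ then $HM(E)$ is an iterated extension of shifts of $R_\lambda$. Denote their number by $\operatorname{len}(E)$. The trivial and the sign character each occur once in $R_\lambda$. Parts (iii) and (iv) of Lemma \ref{Lem-dict} therefore give
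\begin{equation}\label{eq-len}
\operatorname{len}(E)=\dim\Hom(\mathbf 1_{\{1\}},E)=\dim\Tr(E).
\end{equation}

\begin{Prop}\label{Prop-unip}
Let $\rho=\rho_\lambda$ be a unipotent character. Then $\eps_{\rho\rho'}=0$ for all $\rho'\ne\rho$. The objects $\eps_\rho$ and $\delta_\rho$ lie in $\cT_\lambda$, and
$$
HM(\eps_\rho)=t^nz^{2\dim B-2n}R_\lambda,\qquad HM(\delta_\rho)=z^{-2\dim B}R_\lambda^\vee\otimes\sgn=z^{-2\dim B}m_\lambda^{-1}R_\lambda.
$$
\end{Prop}
\begin{proof}
By Proposition \ref{Prop-Lus} (ii), a shift of $\cL_\rho$ is a direct summand of some $\Av_F(\IC_v)$, with $\IC_v$ equivariant for $P_\lambda$ on the left. Hence a shift of $\eps_{\rho\rho'}$ is a direct summand of
$$\Av_F(\IC_v)*\iota^*\cL^\vee_{\rho'}=\Av(\IC_v*\iota^*\cL^\vee_{\rho'}).$$
By Proposition \ref{Prop-Lus} (i), $\eps_{\rho\rho'}$ lies in $\cU$, and its constituents $\cS_\chi$ have $\chi\ge\lambda$.

Next, $\cS_\chi*\cL_\rho$ is a direct summand of $\Av_F(\mathbf 1_{P_\chi}*\cL_\rho)$. By (\ref{eq-dual}), (\ref{eq-rep}) and Proposition \ref{Prop-Lus} (i), the space
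$$\Hom(\eps_{\rho\rho'},\cS_\chi)=Z_{\rho'\rho}(\cS_\chi)^\vee$$
vanishes unless $\rho'=\rho_\kappa$ for some $\kappa\ge\chi$.

Suppose that $\eps_{\rho\rho'}\ne0$. Since the $\cS_\chi$ generate $\cU$, the character $\rho'=\rho_\kappa$ is unipotent. By Lemma \ref{Lem-dict} (i) and (ii), Lemma \ref{Lem-supp} applies to $M(\eps_{\rho\rho'})$, and gives $\lambda\le\kappa$. Unipotent characters are self-dual, so $\iota^*\eps_{\rho\rho'}=\eps_{\rho'\rho}$. The same argument then gives $\kappa\le\lambda$.

We have shown the vanishing, and also that $\eps_\rho\in\cT_\lambda$. Thus $\delta_\rho\in\cT_\lambda$ as well. Take $K=\mathbf 1_{\{1\}}$ in (\ref{eq-rep}). We find that $\Tr(\eps_\rho)$ and $\Hom(\mathbf 1_{\{1\}},\delta_\rho)$ are both $\Ql$, in degree and weight zero. By (\ref{eq-len}), both objects have length one. Their shifts are given by Lemma \ref{Lem-dict} (iii), (iv) and by (H2).
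\end{proof}

\subsection{The Self-Pairing}
The dg modules of $\eps_\rho$ and $\delta_\rho$ have the same cohomology up to shift. This alone does not make them isomorphic. We use the multiplicativity (\ref{eq-mult}) to show that they are.

\begin{Prop}\label{Prop-pair}
For $\rho=\rho_\lambda$, we have $P\big(\Hom(\eps_\rho,\delta_\rho)^\vee\big)=z^{2\dim G}\,\mathcal N_\lambda(z,w)$.
\end{Prop}
\begin{proof}
Write $\eps$, $\delta$ and $Z$ for $\eps_\rho$, $\delta_\rho$ and $Z_\rho$. By Lemma \ref{Lem-supp} (iii), the space $Z(\delta)=\Hom(\delta,\delta)^\vee$ has dimension $4^n$. By Proposition \ref{Prop-unip} and (\ref{eq-mult}), we have $Z(\delta*\delta)=Z(\delta)^{\otimes2}$.

The object $\delta*\delta$ lies in $\cT_\lambda$ by \S\ref{sss-T}. Using (\ref{eq-ss}), then (\ref{eq-len}) and (\ref{eq-dual}), we get
$$
16^n=\dim\Hom(\delta*\delta,\delta)\le4^n\operatorname{len}(\delta*\delta)=4^n\dim\Tr(\delta*\delta)=4^n\dim\Hom(\delta,\eps).
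$$
The spectral sequence (\ref{eq-ss}) for $\Hom(\delta,\eps)$ starts from a space of dimension $4^n$, so it must degenerate. In particular, the identity of $R_\lambda$ lifts to a morphism from $M(\delta)$ to a shift of $M(\eps)$. This morphism is a quasi-isomorphism. By Proposition \ref{Prop-unip}, and since $2\dim B-n=\dim G$,
$$\eps\cong t^nm_\lambda z^{2\dim G}\,\delta.$$
The result now follows from Lemma \ref{Lem-supp} (iii) and (\ref{eq-Ext}).
\end{proof}

\section{Computation of the Mixed Poincar\'e Polynomials}\label{S-gen}
We return to $G=\GL_n$.

\subsection{Reduction to a Levi Subgroup}
\subsubsection{}
Write $\rho=\pm R_L^G(\pi)$ with $\pi=\theta\cdot\rho_{\bl}$, as in \S\ref{ss-main}. Choose an $F$-stable maximal torus and Borel subgroup $T\subset B_L$ of $L$. Choose a parabolic subgroup $Q=LU$ with unipotent radical $U$, and put $e=\dim U$. The rank one local system $\cL_\theta$ on $L$ is multiplicative and comes from $L/[L,L]$. The regularity of $\theta$ means that the stabiliser of $\cL_\theta|_T$ in $W$ is the Weyl group $W_L$ of $L$.

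Tensoring with $\cL_\theta$ commutes with convolution on $L$. By Proposition \ref{Prop-unip} for $L$, we have $K*\cL_\pi=Z_\pi(K)\otimes\cL_\pi$ for every complex $K$ on $[L/L]$. Moreover,
$$\eps_\pi=\cL_\theta\otimes\eps_{\rho_{\bl}},\qquad\delta_\pi=\cL_\theta\otimes\delta_{\rho_{\bl}}.$$

Consider the maps $[G/G]\xleftarrow{\,p\,}[Q/Q]\xrightarrow{\,r\,}[L/L]$. The map $p$ is proper, and $r$ is smooth of relative dimension zero. So $\Ind:=p_!r^*$ is right adjoint to $r_!p^*$ and commutes with $\dagger$. Put $\Res:=z^{2e}r_!p^*$. The stalk of $\Res K$ at $m\in L$ is $R\Gamma_c(mU,K)$.

\begin{Prop}\label{Prop-Levi}
We have $\eps_{\rho\rho'}=0$ for $\rho'\ne\rho$, and
$$\delta_\rho=z^{-2e}\Ind\delta_\pi,\qquad\eps_\rho=z^{2e}\Ind\eps_\pi.$$
\end{Prop}
\begin{proof}
Let $K\in\cD$. We first show that $K*\mathbf 1_U*\cL_\pi$ vanishes outside $Q$. By Proposition \ref{Prop-Lus} (ii), a shift of $\cL_\pi$ is a direct summand of $\Av_F(\cL_\theta\otimes\IC_v)$ for some $v\in W_L$, the average being taken in $L$. This averaging commutes with convolution by $K*\mathbf 1_U$ and preserves the property of being supported on $Q$. Furthermore,
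$$\cL_\theta|_{B_L}*(\cL_\theta\otimes\IC_v)=R\Gamma_c(B_L)\otimes\cL_\theta\otimes\IC_v.$$
It is therefore enough to consider $K*\mathbf 1_U*\cL_\theta|_{B_L}$. Put $B'=B_LU$. This complex is equivariant for conjugation by $B'$, and it transforms by $\cL_\theta$ under right translation by $B'$. Hence it also transforms by $\cL_\theta$ under left translation. It vanishes on $B'vB'$ unless $v\in W$ fixes $\cL_\theta|_T$, that is, unless $v\in W_L$. This proves the claim.

Restriction to $Q$ now gives an isomorphism, natural in $K$,
\begin{equation}\label{eq-res}
K*\mathbf 1_U*\cL_\pi\cong\mathbf 1_U*\Res K*\cL_\pi=Z_\pi(\Res K)\otimes(\mathbf 1_U*\cL_\pi).
\end{equation}

The complex $\mathbf 1_U*\cL_\pi*\mathbf 1_{F(U)}$ is equivariant for $F$-conjugation by $Q$. Let $\mathcal R\in\cD_F$ be its average over $G/Q$. Up to shift, the stalk of $\mathcal R$ at $1$ is
$$H^*_c\big(\{aU\mid a^{-1}F(a)\in UF(U)\}\big)\otimes_{L^F}\pi.$$
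Since $\theta$ is regular, this is concentrated in one degree and is the irreducible module $\rho$ \cite[\S11]{BR}. So $\mathcal R$ is a shift of $\cL_\rho$.

Convolve (\ref{eq-res}) with $\mathbf 1_{F(U)}$ and average over $G/Q$. We obtain $K*\cL_\rho\cong Z_\pi(\Res K)\otimes\cL_\rho$, naturally in $K$. The proposition follows from (\ref{eq-rep}), adjunction and Yoneda's lemma.
\end{proof}

\begin{Prop}\label{Prop-values}
For every $\rho\in\Irr(\Gamma)$ and every conjugacy class $C$, we have
$$
P\big(Z_\rho(\IC_C)\big)=z^{\dim C}\big\langle H_{\bl}(\mathbf z;z^2,w^2),s_C\big\rangle,\qquad P\big(Z_\rho(\eps_\rho)\big)=z^{2n^2}\mathcal N_{\bl}(z,w).
$$
\end{Prop}
\begin{proof}
Let $\cS_L$ and $\cU_L$ be the analogues of $\cS$ and $\cU$ for $L$. Put $\cS^\theta:=\Ind(\cL_\theta\otimes\cS_L)$.

Let $\mathcal X\supset C$ be as in \S\ref{sss-Spr}. The image of $\mathcal X\cap Q$ in $L/[L,L]$ is finite, so $\cL_\theta$ is trivial on it. Hence $i^!\cS^\theta\cong i^!\cS$, compatibly with the action of $\Ql[x]\rtimes W_L$. Thus $\Hom(\IC_C,\cS^\theta)$ is also given by (\ref{eq-HomIC}). The proof of Lemma \ref{Lem-dict} (iii) then gives
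$$\Hom(\IC_C,\Ind\delta_\pi)=z^{2\dim B-\dim C}\big(HM(\delta_{\rho_{\bl}})\otimes U_C\big)^{W_L}.$$
We have $\dim B=\dim B_L+e$. By (\ref{eq-rep}) and Propositions \ref{Prop-unip} and \ref{Prop-Levi},
$$Z_\rho(\IC_C)=z^{\dim C}\,(R_{\bl}\otimes U_C\otimes\sgn)^{W_L}.$$
The first formula follows from (H2) and Frobenius reciprocity.

For the second formula, we show that $\Ind$ is fully faithful on $\cL_\theta\otimes\cU_L$. It is enough to check this on the generator $\cL_\theta\otimes\cS_L$. The space $\Hom(\cS^\theta,\cS^\theta)$ is the Borel--Moore homology, with coefficients in a rank one local system, of the stack of triples $(a,B_1,B_2)$, where $B_1$ and $B_2$ are Borel subgroups containing $a$. Stratify this stack by the relative position $v\in W$ of $B_1$ and $B_2$. The strata with $v\in W_L$ form a closed substack, which computes the endomorphisms of $\cL_\theta\otimes\cS_L$. Any other stratum has the same cohomology as $[T/T]$. Its local system is $\cL_\theta^{-1}\otimes v\cL_\theta$, which is nontrivial on $T$, so the stratum contributes zero.

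By Proposition \ref{Prop-Levi}, we now have
$$Z_\rho(\eps_\rho)=\Hom(\eps_\rho,\delta_\rho)^\vee=z^{4e}\Hom(\eps_{\rho_{\bl}},\delta_{\rho_{\bl}})^\vee.$$
We conclude by Proposition \ref{Prop-pair} for $L$, since $2e+\dim L=n^2$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Prop-Levi} and (\ref{eq-rep}), $Z_{\rho'\rho}=0$ for $\rho'\ne\rho$. So only the terms $\rho\boxtimes\rho^\vee$ occur in (\ref{eq-Y}). By (\ref{eq-mult}), their multiplicity spaces are
$$Z_\rho(\cH_\sigma)\otimes Z_\rho(\cH_1)^{\otimes(g-1)}\otimes\bigotimes_{j=1}^kZ_\rho(\IC_{C_j}).$$
Proposition \ref{Prop-handle} gives $Z_\rho(\cH_1)=Z_\rho(\eps_\rho)$. It also shows that $Z_\rho(\cH_\sigma)$ is $Z_\rho(\eps_\rho)$ if $\rho$ is $\sigma$-stable, and is zero otherwise. It remains to apply Proposition \ref{Prop-values}, and to note that $z^d=(t\sqrt u)^d$ because $d$ is even.
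\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary \ref{Cor-Kostka} is the case $g=0$, $k=1$, since $\bar C$ is stable under inversion.

In Corollary \ref{Cor-sym}, parts (i) and (ii) can be read off from the formula. For (iii), the substitution $u\mapsto1/(ut^2)$ sends $(z,w)$ to $(-w,-z)$. Alvis--Curtis duality replaces each partition in $\bl$ by its dual. We have $H_{\lambda'}(\mathbf z;q_1,q_2)=H_\lambda(\mathbf z;q_2,q_1)$ and $\mathcal N_{\lambda'}(z,w)=\mathcal N_\lambda(w,z)$, which gives the identity. For (iv), put $u=t=1$. Then $\mathcal N_{\bl}=4^n$ and $H_{\bl}=h_1^n$ for every $\bl$. The space $V_\rho$ for the trivial character is $IH_c^*(G^{2g}\times\prod_j\bar C_j)$.
\end{proof}

\begin{thebibliography}{HLRV11}

\bibitem[BGN19]{BGN}
D.~Ben-Zvi, S.~Gunningham and D.~Nadler.
The character field theory and homology of character varieties.
\emph{Math. Res. Lett.} 26 (2019).

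\bibitem[BF14]{BF}
R.~Bezrukavnikov and M.~Finkelberg.
Wreath Macdonald polynomials and the categorical McKay correspondence.
\emph{Camb. J. Math.} 2 (2014), 163--190.

\bibitem[BDR20]{BDR}
C.~Bonnaf\'e, O.~Dudas and R.~Rouquier.
Translation by the full twist and Deligne--Lusztig varieties.
\emph{J. Algebra} 558 (2020).

\bibitem[BR03]{BR}
C.~Bonnaf\'e and R.~Rouquier.
Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 97 (2003), 1--59.

\bibitem[BM83]{BM}
W.~Borho and R.~MacPherson.
Partial resolutions of nilpotent varieties.
\emph{Ast\'erisque} 101--102 (1983), 23--74.

\bibitem[BKR01]{BKR}
T.~Bridgeland, A.~King and M.~Reid.
The McKay correspondence as an equivalence of derived categories.
\emph{J. Amer. Math. Soc.} 14 (2001), 535--554.

\bibitem[GRV26]{GRV}
D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky.
Applications of (higher) categorical trace II: Deligne--Lusztig theory.
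arXiv:2603.26957.

\bibitem[GNR21]{GNR}
E.~Gorsky, A.~Negu\c t and J.~Rasmussen.
Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology.
\emph{Adv. Math.} 378 (2021).

\bibitem[Hai01]{Hai01}
M.~Haiman.
Hilbert schemes, polygraphs and the Macdonald positivity conjecture.
\emph{J. Amer. Math. Soc.} 14 (2001), 941--1006.

\bibitem[Hai02]{Hai02}
M.~Haiman.
Vanishing theorems and character formulas for the Hilbert scheme of points in the plane.
\emph{Invent. Math.} 149 (2002), 371--407.

\bibitem[Hai03]{Hai03}
M.~Haiman.
Combinatorics, symmetric functions, and Hilbert schemes.
In \emph{Current developments in mathematics, 2002}, 39--111. Int. Press, 2003.

\bibitem[HLRV11]{HLR}
T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas.
Arithmetic harmonic analysis on character and quiver varieties.
\emph{Duke Math. J.} 160 (2011), 323--400.

\bibitem[HRV08]{HRV}
T.~Hausel and F.~Rodriguez-Villegas.
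Mixed Hodge polynomials of character varieties.
\emph{Invent. Math.} 174 (2008), 555--624.

\bibitem[HL22]{HL1}
Q.~P.~Ho and P.~Li.
Revisiting mixed geometry.
arXiv:2202.04833.

\bibitem[HL23]{HL2}
Q.~P.~Ho and P.~Li.
Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\mathbb C^2$.
arXiv:2305.01306.

\bibitem[Let13]{Let}
E.~Letellier.
Character varieties with Zariski closures of $\GL_n$-conjugacy classes at punctures.
arXiv:1309.7662.

\bibitem[Li18]{Li}
P.~Li.
Derived categories of character sheaves.
arXiv:1803.04289.

\bibitem[Lus84]{Lu84}
G.~Lusztig.
\emph{Characters of reductive groups over a finite field}.
Ann. of Math. Studies 107, Princeton Univ. Press, 1984.

\bibitem[Lus85]{Lu85}
G.~Lusztig.
Character sheaves III.
\emph{Adv. Math.} 57 (1985), 266--315.

\bibitem[Lus95]{Lu95}
G.~Lusztig.
Cuspidal local systems and graded Hecke algebras II.
In \emph{Representations of groups}, CMS Conf. Proc. 16 (1995), 217--275.

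\bibitem[Lus15]{Lu15}
G.~Lusztig.
Unipotent representations as a categorical centre.
\emph{Represent. Theory} 19 (2015), 211--235.

\bibitem[LS77]{LS}
G.~Lusztig and B.~Srinivasan.
The characters of the finite unitary groups.
\emph{J. Algebra} 49 (1977), 167--171.

\bibitem[Mel20]{Me}
A.~Mellit.
Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers.
\emph{Ann. of Math.} 192 (2020), 165--228.

\bibitem[Sch16]{Sch}
O.~Schiffmann.
Indecomposable vector bundles and stable Higgs bundles over smooth projective curves.
\emph{Ann. of Math.} 183 (2016), 297--362.

\bibitem[SV26]{SV}
O.~Schiffmann and E.~Vasserot.
On the pure part of the cohomology of character varieties.
arXiv:2611.18560.

\bibitem[Shu22a]{Shu1}
C.~Shu.
E-polynomials of generic $\GL_n\rtimes\langle\sigma\rangle$-character varieties: branched case.
arXiv:2202.06506.

\bibitem[Shu22b]{Shu2}
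C.~Shu.
E-polynomials of generic $\GL_n\rtimes\langle\sigma\rangle$-character varieties: unbranched case.
arXiv:2203.00856.

\end{thebibliography}
\end{document}
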